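\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[svgnames]{xcolor}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=DarkGreen]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{\color{DarkGreen} #1}}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\des}{Des}
\DeclareMathOperator{\Weak}{Weak}
\DeclareMathOperator{\Align}{Align}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\NN}{NN}
\newcommand{\Sn}{\mathfrak{S}_{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wo}{w_{\circ}}

\title{Tamari Lattices for Arbitrary Permutations}
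\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uhle and Williams attached a set of aligned elements to every reduced expression in a Coxeter group, and found that the weak order on this set need not be a lattice. We show that in the symmetric group it is a lattice whenever it is as small as possible. Every reduced expression for a permutation $w$ has at least $\Cat(w)$ aligned elements, where $\Cat(w)$ counts the nonzero minors of the generic matrix supported on the inversions of $w$. Equality holds exactly when no wire of the wiring diagram turns twice. Every $w$ has such an expression, and its aligned elements form a trim lattice quotient of the interval $[e,w]$. We give versions for signed and affine permutations. We also show that the lattice property can fail in rank three, a case that had been left open.
\end{abstract}
\maketitle

\section{Introduction}

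\subsection{Tamari Lattices for Permutations}
A.~Bj\"orner and M.~Wachs located the Tamari lattice inside the weak order on $\Sn$, as the subposet of $231$-avoiding permutations~\cite{BW}. N.~Reading's Cambrian lattices replace pattern avoidance by an \defn{alignment} condition, which is read off from a special reduced expression for the longest element $\wo$~\cite{Cambrian,Clusters}. H.~M\"uhle and N.~Williams carried the construction over to the longest elements $\wo^{J}$ of parabolic quotients~\cite{MW}.

The last section of their article defines a set $\Align(\bw)$ of aligned elements for \emph{any} reduced expression $\bw$ of \emph{any} element $w$. Examples there show that the weak order $\Weak(\Align(\bw))$ on this set is not always a lattice. Which expressions give lattices, and whether a failure can occur in rank three, remained unresolved.

We show that no permutation is an obstacle, provided that its expression is chosen well. Call a reduced expression \defn{unimodal} if each wire of its wiring diagram changes direction at most once.

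\begin{theorem}\label{thm:lattice}
Every $w\in\Sn$ has a unimodal reduced expression. If $\bw$ is any such expression, then $\Weak(\Align(\bw))$ is a trim lattice, and it is a lattice quotient of the weak order interval $[e,w]$.
\end{theorem}

\subsection{Catalan Numbers of Permutations}
Let $X_{w}$ be the $n\times n$ matrix with an independent indeterminate in position $(i,k)$ for each inversion $(i,k)$ of $w$, and with zeros elsewhere. The \defn{Catalan number of $w$}, denoted by $\Cat(w)$, is the number of nonzero minors of $X_{w}$, the empty minor included. For $\wo$ this is the usual Catalan number, and for $\wo^{J}$ it is the number of parabolic nonnesting partitions. Our main result characterizes the unimodal expressions by an extremal property.

\begin{theorem}\label{thm:minimum}
For every reduced expression $\bw$ of every $w\in\Sn$ we have
\[
  \lvert\Align(\bw)\rvert\geq\Cat(w),
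\]
with equality if and only if $\bw$ is unimodal.
\end{theorem}

Together, the two theorems say that \emph{an expression with the fewest aligned elements always yields a lattice}. For $w=\wo$ the minimizers give exactly the Cambrian lattices of type $A$. For $w=\wo^{J}$ the minimizers include the sorting words of all Coxeter elements. The lattice theorem of~\cite{MW} and the equality of its parabolic Catalan families are thus instances of statements that hold for each of the $n!$ permutations.

\subsection{Generalizations to Other Coxeter Groups}
We prove the following for the signed permutations $B_{n}$ and the affine permutations $\tilde{A}_{n-1}$.

\begin{theorem}\label{thm:other}
Every element $w$ of $B_{n}$ or $\tilde{A}_{n-1}$ has a reduced expression whose aligned elements form a lattice quotient of $[e,w]$. In $B_{n}$ the expression can be chosen so that the lattice is trim and the number of aligned elements is as small as possible.
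\end{theorem}

In type $B$ we also identify this minimum. As a by-product we obtain, in types $A$ and $B$ and for all Coxeter elements, the lattice conjecture \cite[Conjecture~6.4]{MW} and the equality between aligned elements and nonnesting partitions in \cite[Conjecture~6.10]{MW}. Finally we settle the rank three case.

\begin{theorem}\label{thm:rank3}
The Coxeter group $\tilde{G}_{2}$, which has rank three, has a reduced expression $\bw$ for which $\Weak(\Align(\bw))$ is not a lattice.
\end{theorem}

\subsection{Earlier Work and Limitations}
N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud constructed a lattice quotient of $[e,w]$ from the acyclic pipe dreams of any permutation $w$~\cite{BCCP}, and N.~Cartier extended this to alternating shapes~\cite{Cartier}. These are the closest precedents for Theorem~\ref{thm:lattice}. We expect the lattice of the particular expression in Lemma~\ref{lem:existence} to be one of theirs, but we do not use this. The parabolic Tamari lattices of type $B$ were treated for the linear Coxeter element in~\cite{FMN}.

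Our main tool is Reading's theory of noncrossing arc diagrams~\cite{Arcs}. Comparing noncrossing with nonnesting partitions through their openers and closers is a familiar idea, see for instance~\cite{KZ}, and so is the removal of crossings by exchanging endpoints. Theorem~\ref{thm:minimum} is in the spirit of results from discrete geometry which say that convex position minimizes the number of certain plane structures~\cite{GNT,AAKS}.

We do not obtain a necessary and sufficient condition for the lattice property itself. Unimodality is equivalent to minimality, but it is only sufficient for being a lattice (Remark~\ref{rem:not_necessary}). We also do not know whether the extremal principle holds in all Coxeter groups (Question~\ref{q:minimizers}).

\subsection{Outline of the Paper}
Section~\ref{sec:symmetric} sets up wires, arcs and aligned permutations. Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:tamari}. Section~\ref{sec:noncrossing} identifies aligned permutations with noncrossing partitions. Section~\ref{sec:catalan} contains the proof of Theorem~\ref{thm:minimum} and its application to parabolic quotients. Section~\ref{sec:coxeter} deals with other Coxeter groups and proves Theorems~\ref{thm:other} and~\ref{thm:rank3}.

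\section{The Symmetric Group}\label{sec:symmetric}

\subsection{Weak Order and Wires}
We write permutations in one-line notation. An \defn{inversion} of $x\in\Sn$ is a pair of values $(i,k)$ with $i<k$ such that $k$ stands to the left of $i$. We call $i$ its \defn{bottom} and $k$ its \defn{top}. It is a \defn{descent} if $k$ and $i$ are adjacent. The sets of inversions and descents are denoted by $\inv(x)$ and $\des(x)$, and the (right) \defn{weak order} is containment of inversion sets. The type $A$ sections of~\cite{MW} use pairs of positions instead, and one passes between the two conventions by taking inverses.

Fix a reduced expression $\bw$ for $w$. Starting from the identity, each letter $s_{p}$ swaps the entries in positions $p$ and $p+1$, and thereby creates an inversion of $w$. We write $\alpha\prec\beta$, and say that $\alpha$ is \defn{earlier} than $\beta$, if $\alpha$ is created before $\beta$. The words ``\defn{at time $\alpha$}'' refer to the permutation obtained just after $\alpha$ has been created. At that time every value other than the bottom and the top of $\alpha$ stands either left or right of the pair $\alpha$.

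The successive positions of the value $j$ form the \defn{wire} $j$. It moves left when an inversion $(i,j)$ is created, and right when an inversion $(j,k)$ is created. Two wires cross at most once. We say that $j$ is \defn{free} for $(i,k)$ if $i<j<k$ and both $(i,j)$ and $(j,k)$ are inversions of $w$. In this case $(i,k)$ is an inversion too, and it lies between $(i,j)$ and $(j,k)$ in the order $\prec$.

\subsection{Aligned Permutations}
The next definition is \cite[Definition~6.12]{MW}, written out for $\Sn$.

\begin{definition}\label{def:aligned}
A permutation $x\leq w$ is \defn{$\bw$-aligned} if, for every $(i,k)\in\des(x)$ and every $j$ that is free for $(i,k)$, the earlier of $(i,j)$ and $(j,k)$ is an inversion of $x$. We denote the set of these permutations by $\Align(\bw)$.
\end{definition}

An \defn{arc} is a triple $A=(i,k,L)$ with $i<k$ and $L\subseteq\{i+1,\ldots,k-1\}$. Its \defn{endpoints} are $i$ and $k$. The values in $L$ are \defn{left} of $A$, and the other values strictly between $i$ and $k$ are \defn{right} of $A$. Each descent $(i,k)$ of a permutation $x$ determines an arc of $x$, in which $L$ consists of the intermediate values that stand left of the descent.

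An arc $A$ \defn{precedes} an arc $A'$ if some value, which is not an endpoint of both, is right of or an endpoint of $A$, and is left of or an endpoint of $A'$. Two arcs are \defn{compatible} if they have different bottoms, have different tops, and do not both precede each other. This is the combinatorial form of the condition that the two arcs can be drawn without crossing.

\begin{theorem}[{\cite[Theorems~2.4 and~3.1, Proposition~3.2]{Arcs}}]\label{thm:arcs}
Sending a permutation to its set of arcs is a bijection from $\Sn$ to the sets of pairwise compatible arcs. If $x_{A}$ denotes the permutation whose only arc is $A$, then every $x$ is the join of the $x_{A}$ over the arcs $A$ of $x$.
\end{theorem}

Each $\gamma\in\inv(w)$ is a descent at time $\gamma$. Let $A(\gamma)$ be the arc that it determines at that time.

\begin{lemma}\label{lem:arcs}
A permutation is $\bw$-aligned if and only if each of its arcs is of the form $A(\gamma)$ with $\gamma\in\inv(w)$.
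\end{lemma}
\begin{proof}
The permutation at time $\gamma$ lies between $x_{A(\gamma)}$ and $w$. By Theorem~\ref{thm:arcs}, a permutation whose arcs all have the stated form is therefore below $w$. So we may assume that $x\leq w$.

Let $\gamma=(i,k)\in\des(x)$ and $i<j<k$. Exactly one of $(i,j)$ and $(j,k)$ is an inversion of $x$, and it is $(i,j)$ precisely when $j$ stands left of the descent. The same is true at time $\gamma$. If $j$ is not free, only one of the two pairs is an inversion of $w$, so $j$ stands on the same side in both permutations. If $j$ is free, the pair that is inverted at time $\gamma$ is the earlier one. Hence the arc of $x$ at $\gamma$ equals $A(\gamma)$ if and only if the condition of Definition~\ref{def:aligned} holds at $\gamma$.
\end{proof}

\section{Tamari Lattices for Unimodal Expressions}\label{sec:tamari}

\subsection{Unimodal Expressions}
\begin{definition}
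A wire is \defn{left-first} if all its moves to the left come before all its moves to the right, and \defn{right-first} in the opposite case. A reduced expression is \defn{unimodal} if every wire is left-first or right-first.
\end{definition}

\begin{lemma}\label{lem:existence}
Every $w\in\Sn$ has a reduced expression in which all wires are left-first. It also has one in which all wires are right-first.
\end{lemma}
\begin{proof}
If $w\neq e$, then $w$ has a descent $(i,k)$ such that no larger value stands left of $k$; the leftmost descent will do. Undo this descent, choose an expression for the resulting permutation by induction on length, and append the letter that creates $(i,k)$. In this last step wire $i$ moves right and wire $k$ moves left. Since no larger value stands left of $k$ in $w$, wire $k$ has never moved right. So all wires remain left-first. The second claim follows by conjugating with $\wo$.
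\end{proof}

\begin{example}
Suppose that all wires are left-first. Then $x\leq w$ is aligned if and only if $(i,j)\in\inv(x)$ whenever $j$ is free for a descent $(i,k)$ of $x$. For $w=\wo^{J}$ this is the $J$-compressed condition of~\cite[Section~3.2]{MW}, which defines the parabolic Tamari lattice.
\end{example}

\subsection{The Lattice Congruence}
A weak order interval $[e,w]$ in any Coxeter group is a finite, semidistributive, polygonal lattice. Its polygons are the cosets of finite rank two standard parabolic subgroups that it contains. In $\Sn$ they are squares and hexagons. A polygon has two bottom edges and two top edges, and its other edges are called \defn{side edges}. Each bottom edge is \defn{opposite} to the top edge of the other maximal chain.

\begin{theorem}[{\cite[Sections~9-5 and~9-6]{Regions}}]\label{thm:polygons}
Let $E$ be a set of cover relations of a finite polygonal lattice. Suppose that whenever $E$ contains a bottom or top edge of a polygon, it also contains the opposite edge and all side edges of that polygon. Then $E$ is the set of edges contracted by a lattice congruence. The quotient is isomorphic to the subposet of those elements that have no edge of $E$ directly below them, and these are the least elements of the congruence classes.
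\end{theorem}

\begin{proposition}\label{prop:quotient}
If $\bw$ is unimodal, then $\Weak(\Align(\bw))$ is a lattice quotient of $[e,w]$.
\end{proposition}
\begin{proof}
Consider an edge $u\lessdot v$ of $[e,w]$ that creates the inversion $(i,k)$. Call it \emph{bad} if, for some $j$ that is free for $(i,k)$, the earlier of $(i,j)$ and $(j,k)$ is not an inversion of $v$. The aligned permutations are those with no bad edge directly below them.

Let $j$ be free for $(i,k)$. The earlier of the two pairs is $(i,j)$ if wire $j$ is left-first, and $(j,k)$ if it is right-first. So the edge is bad exactly when some free value $j$ stands, relative to the pair $(i,k)$, on the side opposite to the first move of wire $j$. The point is that this \emph{wrong side} depends only on $j$.

Opposite edges of a square create the same inversion, and every other value stands on the same side of it in both. Hence both are bad or neither is.

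A hexagon permutes three values $i<j<k$ in consecutive positions. One pair of opposite edges creates $(i,j)$, the other creates $(j,k)$, and the side edges create $(i,k)$. Every other value stays on one side of these three positions. Hence opposite edges are again both bad or both not bad. Suppose that the edges creating $(i,j)$ are bad because of a free value $l$. Since $(l,j)$ and $(j,k)$ are inversions of $w$, so is $(l,k)$. Thus $l$ is free for $(i,k)$, and it still stands on its wrong side. So both side edges are bad. The argument for $(j,k)$ is symmetric, and Theorem~\ref{thm:polygons} applies.
\end{proof}

A finite lattice is \defn{extremal} if its length equals both its number of join-irreducible elements and its number of meet-irreducible elements. It is \defn{trim} if, in addition, it has a maximal chain of left modular elements. Every extremal semidistributive lattice is trim~\cite[Theorem~1.4]{TW}.

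\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Lemma~\ref{lem:existence} and Proposition~\ref{prop:quotient}, only trimness remains. Let $\ell$ be the length of $w$. A quotient of a finite semidistributive lattice is semidistributive, so it has equally many join- and meet-irreducible elements. The join-irreducible elements of our quotient are the aligned permutations with one descent, and by Lemma~\ref{lem:arcs} there are $\ell$ of them. No edge of the chain of prefixes of $\bw$ is bad, so the quotient has a chain of length $\ell$. It is therefore extremal, and hence trim.
\end{proof}

\begin{remark}\label{rem:not_necessary}
In the expression $s_{2}s_{1}s_{2}s_{3}s_{2}$ for $3421$, wire $2$ moves right, left and right. The only elements of $[e,3421]$ that are not aligned are $2314$ and $3412$. Both are join-irreducible, so the aligned elements are closed under joins and form a lattice. Unimodality is therefore not necessary for the lattice property.
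\end{remark}

\section{Noncrossing Partitions of a Reduced Expression}\label{sec:noncrossing}

In this section $\bw$ is an arbitrary reduced expression for $w$. A \defn{matching} is a subset of $\inv(w)$ whose elements have distinct bottoms and distinct tops. Equivalently, it is the set of bumps (pairs of consecutive elements of a part) of a set partition of $[n]$ all of whose bumps are inversions of $w$. A \defn{rectangle} is a set of four inversions of $w$ of the form $\{i,i'\}\times\{k,k'\}$.

\begin{definition}
Two inversions $(i,k)$ and $(i',k')$ with $i\neq i'$ and $k\neq k'$ \defn{clash} if $(i,k')$ and $(i',k)$ are inversions of $w$ and both lie strictly between them in the order $\prec$. A matching is \defn{$\bw$-noncrossing} if no two of its elements clash. We denote the set of these matchings by $\NC(\bw)$.
\end{definition}

In other words, a clash is formed by the earliest and the latest corner of a rectangle, provided that these corners are opposite.

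\begin{proposition}\label{prop:noncrossing}
The map $x\mapsto\des(x)$ is a bijection from $\Align(\bw)$ to $\NC(\bw)$.
\end{proposition}
\begin{proof}
Let $\alpha=(i,k)\prec\beta=(i',k')$ with $i\neq i'$ and $k\neq k'$. By Theorem~\ref{thm:arcs} and Lemma~\ref{lem:arcs} it suffices to show that $\alpha$ and $\beta$ clash if and only if $A(\alpha)$ and $A(\beta)$ both precede each other.

Suppose that they clash. At time $\alpha$ the value $k'$ is right of $i$, and at time $\beta$ the value $k$ is left of $i'$. If $k'<k$, then $k'$ is right of $A(\alpha)$ and an endpoint of $A(\beta)$. If $k<k'$, then $k$ is an endpoint of $A(\alpha)$ and left of $A(\beta)$. In both cases $A(\alpha)$ precedes $A(\beta)$. Likewise, $i'$ is left of $k$ at time $\alpha$, and $i$ is right of $k'$ at time $\beta$. So the larger of $i$ and $i'$ shows that $A(\beta)$ precedes $A(\alpha)$.

For the converse, let $\leq_{\alpha}$ be the left-to-right order of the values at time $\alpha$, with $i$ and $k$ regarded as tied, and define $\leq_{\beta}$ in the same way. For values $u\leq v$, the fact that wires cross at most once gives
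\begin{equation}\label{eq:monotone}
  v\leq_{\alpha}u\ \Longrightarrow\ v\leq_{\beta}u,
  \qquad\qquad
  u\leq_{\beta}v\ \Longrightarrow\ u\leq_{\alpha}v.
\end{equation}
For $u<v$, moreover, $v\leq_{\alpha}u$ and $u\leq_{\beta}v$ cannot both hold.

Let $p$ witness that $A(\alpha)$ precedes $A(\beta)$, and let $q$ witness the reverse. Both values lie in $[i,k]\cap[i',k']$, and
\[
  q\leq_{\alpha}i,k\leq_{\alpha}p,
  \qquad\qquad
  p\leq_{\beta}i',k'\leq_{\beta}q.
\]
If $p=q$, this value would be an endpoint of both arcs, which is excluded. We have just seen that $p<q$ is impossible. So $i,i'\leq q<p\leq k,k'$. Now \eqref{eq:monotone} yields
\[
  i\leq_{\alpha}p\leq_{\alpha}k',\qquad k'\leq_{\beta}q\leq_{\beta}i,\qquad
  i'\leq_{\alpha}q\leq_{\alpha}k,\qquad k\leq_{\beta}p\leq_{\beta}i'.
\]
Thus the wires $i$ and $k'$ cross between the times $\alpha$ and $\beta$, and so do the wires $i'$ and $k$. Neither crossing is $\alpha$ or $\beta$ itself, so $\alpha$ and $\beta$ clash.
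\end{proof}

\begin{example}\label{ex:twenty}
The expression $s_{2}s_{1}s_{2}s_{3}s_{4}s_{2}s_{1}$ for $43251$ creates its inversions in the order
\[
  (2,3)\prec(1,3)\prec(1,2)\prec(1,4)\prec(1,5)\prec(2,4)\prec(3,4).
\]
The only rectangle is $\{1,2\}\times\{3,4\}$. Its earliest and latest corners share a bottom, so there is no clash, and all twenty matchings are noncrossing. These are the twenty aligned elements that were found not to form a lattice in~\cite[Section~6.6]{MW}.
\end{example}

\section{Catalan Numbers of Permutations}\label{sec:catalan}

\subsection{The Lower Bound}
The \defn{profile} of a matching is the pair formed by its set of bottoms and its set of tops. A minor of $X_{w}$ is nonzero exactly when its rows and columns form the profile of a matching. Hence $\Cat(w)$ is the number of profiles.

Give the inversion created by the $t$th letter of $\bw$ the weight $2^{t}$, and give a matching the sum of the weights of its elements. Distinct matchings have distinct weights, so each profile has a unique \defn{lightest} matching. Any set of inversions earlier than $\alpha$ weighs less than $\alpha$.

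\begin{lemma}\label{lem:lightest}
The lightest matching with a given profile is $\bw$-noncrossing.
\end{lemma}
\begin{proof}
If $(i,k)\prec(i',k')$ clash, replace them by $(i,k')$ and $(i',k)$. The profile is unchanged. Both new inversions are earlier than $(i',k')$, so the weight decreases.
\end{proof}

\begin{lemma}\label{lem:two_turns}
If $\bw$ is not unimodal, then two different $\bw$-noncrossing matchings have the same profile.
\end{lemma}
\begin{proof}
Some wire $j$ moves right, left and right, or else left, right and left. In the first case we have $(j,k')\prec(i,j)\prec(j,k)$ for some $i<j<k,k'$. Then $j$ is free for $(i,k')$ and for $(i,k)$, and so
\[
  (j,k')\prec(i,k')\prec(i,j)\prec(i,k)\prec(j,k).
\]
The earliest and the latest corner of the rectangle $\{i,j\}\times\{k,k'\}$ share a bottom. Hence both pairs of opposite corners are noncrossing matchings. In the second case we find in the same way a rectangle whose earliest and latest corners share a top.
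\end{proof}

\subsection{The Case of Equality}
For a unimodal expression the situation of Lemma~\ref{lem:two_turns} does not occur.

\begin{lemma}\label{lem:rectangle}
If $\bw$ is unimodal, then the earliest and the latest corner of every rectangle are opposite, and therefore clash.
\end{lemma}
\begin{proof}
Let $(i,k)$ be the latest corner of $\{i,i'\}\times\{k,k'\}$. Suppose that $(i,k')\prec(i',k')$. At time $(i,k')$ the value $i'$ is left of $k'$, and hence left of $i$. At time $(i,k)$ it is right of $k$, and hence right of $i$. So wire $i$ moves left at some moment between these two times. But at both of these times it moves right, which contradicts unimodality. Thus $(i',k')\prec(i,k')$.

In the same way, $(i',k)\prec(i',k')$ would force wire $k$ to move right across $k'$ between two moves to the left. So $(i',k')$ is the earliest corner.
\end{proof}

The next proposition is the heart of the matter. It says that for a unimodal expression, a matching that cannot be made lighter by exchanging two of its elements cannot be made lighter at all.

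\begin{proposition}\label{prop:unique}
If $\bw$ is unimodal, then every $\bw$-noncrossing matching is the lightest one with its profile.
\end{proposition}
\begin{proof}
Let $M$ be a counterexample of smallest size, and let $M'$ be the lightest matching with the same profile. Let $\alpha=(i,k)$ be the latest element of the symmetric difference of $M$ and $M'$. Since $M'$ is lighter, we have $\alpha\in M$.

\smallskip\noindent\emph{Step 1: an alternating cycle without shortcuts.}
The symmetric difference is a union of alternating cycles. The cycle through $\alpha$ consists of $\alpha$ and of inversions
\[
  (i_{1},k_{1}),\ldots,(i_{m},k_{m})\in M,\qquad
  (i,k_{1}),(i_{1},k_{2}),\ldots,(i_{m-1},k_{m}),(i_{m},k)\in M',
\]
all of which are earlier than $\alpha$. The elements of $M$ on this cycle already form a counterexample. So the cycle contains all of $M$ and $M'$.

Suppose that $(i,k_{t})$ is an inversion earlier than $\alpha$ for some $t\geq2$. Then $\alpha,(i_{t},k_{t}),\ldots,(i_{m},k_{m})$ can be replaced by $(i,k_{t}),(i_{t},k_{t+1}),\ldots,(i_{m},k)$. This preserves the profile and lowers the weight, so we would have a smaller counterexample. For the same reason, $(i_{t},k)$ is not an inversion earlier than $\alpha$ if $t\leq m-1$.

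If $m=1$, then $\alpha$ clashes with $(i_{1},k_{1})$ by Lemma~\ref{lem:rectangle}. Hence $m\geq2$.

\smallskip\noindent\emph{Step 2: the other elements of $M'$.}
Put $\gamma_{t}=(i_{t},k_{t+1})$ for $1\leq t\leq m-1$. Fix $t$, write $\gamma_{t}=(a,b)$, and look at the permutation at time $\alpha$, in which $b$ is left of $a$. Note that $a\neq i$ and $b\neq k$. By Step~1, if $b>i$ then $b$ is not left of the pair $\alpha$, and if $a<k$ then $a$ is not right of it. So one of the following holds.
\begin{enumerate}
\item[(L)] The value $a$ is left of $\alpha$. Then so is $b$, and therefore $a<b<i$. The wires $a$ and $b$ stay left of wire $i$ up to time $\alpha$.
\item[(R)] The value $a$ equals $k$ or is right of $\alpha$. Then $k\leq a<b$, and therefore $b$ is right of $\alpha$. The wires $a$ and $b$ stay weakly right of wire $k$ up to time $\alpha$.
\end{enumerate}
If $\gamma_{t}$ has type (L) and $t<m-1$, then $i_{t+1}<k_{t+1}<i$, so that $\gamma_{t+1}$ has type (L) as well. Hence $\gamma_{m-1}$ has type (L) or $\gamma_{1}$ has type (R). Put $z=i_{m}$. In the first case $z<k_{m}<i<k_{1}$, and in the second case $z<k\leq i_{1}<k_{1}$.

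Thus $z<k_{1}$. At time $\alpha$ the value $k_{1}$ is left of $\alpha$ and $z$ is right of it. So $\delta=(z,k_{1})$ is an inversion earlier than $\alpha$. We apply Lemma~\ref{lem:rectangle} to $\{i,z\}\times\{k,k_{1}\}$, and find that $\delta$ clashes with $\alpha$. In particular,
\[
  \delta\prec(i,k_{1})\prec\alpha\qquad\text{and}\qquad\delta\prec(z,k)\prec\alpha.
\]

\smallskip\noindent\emph{Step 3: $\delta$ does not clash with any $\gamma_{t}=(a,b)$.}
We may assume that $(a,k_{1})$ and $(z,b)$ are inversions of $w$. It suffices to show that $\delta$ lies between them.

Suppose that $\gamma_{t}$ has type (L). At time $(i,k_{1})$ the value $a$ is left of $i$, and hence left of $k_{1}$. So $\delta\prec(i,k_{1})\prec(a,k_{1})$. At time $\delta$ the wire $i$ has not yet crossed $k_{1}$, so $i$ is left of the pair $\delta$. Then $b$ is left of $z$, which means that $(z,b)\prec\delta$.

Suppose that $\gamma_{t}$ has type (R). At time $(z,k)$ the value $b$ is right of $k$, and hence right of $z$. So $\delta\prec(z,k)\prec(z,b)$. At time $\delta$ the wire $k$ has not yet crossed $z$, so $k$ is right of the pair $\delta$. Then $a$ is right of $k_{1}$, which means that $(a,k_{1})\prec\delta$.

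\smallskip\noindent\emph{Step 4: conclusion.}
The matching $M'$ is noncrossing by Lemma~\ref{lem:lightest}. By Step~3, so is $\{\gamma_{1},\ldots,\gamma_{m-1},\delta\}$. This matching has the same profile as $M\setminus\{\alpha\}$. Both are noncrossing and smaller than $M$, so both are lightest, and they coincide. But then $M$ contains the clashing pair $\delta,\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimum}]
By Proposition~\ref{prop:noncrossing} we may count $\NC(\bw)$. The map from $\NC(\bw)$ to the set of profiles is surjective by Lemma~\ref{lem:lightest}. It is injective if and only if $\bw$ is unimodal, by Lemma~\ref{lem:two_turns} and Proposition~\ref{prop:unique}.
\end{proof}

\begin{example}
The twenty matchings of Example~\ref{ex:twenty} have nineteen profiles. So $\Cat(43251)=19$, and each unimodal expression for $43251$ gives a trim lattice with nineteen elements.
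\end{example}

\subsection{Parabolic Quotients and Nonnesting Partitions}
A set $J$ of adjacent transpositions cuts $[n]$ into intervals, the \defn{$J$-regions}, where $j$ and $j+1$ share a region exactly when $s_{j}\in J$. Let $\wo^{J}$ be the permutation whose inversions are the pairs of values from different regions. A matching in $\inv(\wo^{J})$ is \defn{nonnesting} if it does not contain $(a,d)$ and $(b,c)$ with $a<b<c<d$. These matchings form the set $\NN_{n}^{J}$ of~\cite[Section~5]{MW}.

For a Coxeter element $c$, the \defn{$c$-sorting word} $\bw(c)$ is obtained by reading the letters of $c\,c\,c\cdots$ and keeping each letter that creates a new inversion of $w$.

\begin{proposition}\label{prop:parabolic}
For all $J$ and $c$, the $c$-sorting word of $\wo^{J}$ is unimodal. Moreover $\Cat(\wo^{J})=\lvert\NN_{n}^{J}\rvert$.
\end{proposition}
\begin{proof}
First let $J=\emptyset$. The wires $1$ and $n$ never turn. Let $1<j<n$, and suppose that $s_{j-1}$ comes before $s_{j}$ in $c$. The first letter that affects position $j$ is then $s_{j-1}$. Since the letters $s_{p-1}$ and $s_{p}$ alternate, after wire $j$ has moved left to a position $p>1$, the next letter that affects it is $s_{p-1}$. As long as the wire has not moved right, all values to its left are smaller, so each of these letters is kept. Thus wire $j$ moves left until it reaches position $1$, and it never moves left afterwards. So it is left-first. If $s_{j}$ comes before $s_{j-1}$, then it is right-first by symmetry.

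For general $J$, sort $\wo$ and $\wo^{J}$ side by side. We claim that after each letter, the second permutation arises from the first by rearranging the values of each region in increasing order, within the positions that they occupy. Indeed, a letter that meets two different regions is kept in both processes or in neither. A letter that meets a single region is not kept for $\wo^{J}$, and it does not change which region occupies which position.

Let $j$ be free for an inversion $(i,k)$ of $\wo^{J}$, and let $Z$ be the region of $j$. When $(i,k)$ is created, the process for $\wo$ swaps a value below $Z$ with a value above $Z$. The values of $Z$ that are then left of the swap are those with left-first wires, say $\lambda$ in number. In the process for $\wo^{J}$, the values of $Z$ left of the swap are therefore the $\lambda$ smallest ones. So whether $(i,j)\prec(j,k)$ depends only on $j$, and the expression is unimodal.

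For the second claim, we can replace a nested pair $(a,d),(b,c)$ by $(a,c),(b,d)$. These are again inversions of $\wo^{J}$, and the sum of the squared differences between tops and bottoms decreases. So every profile has a nonnesting matching. This matching is unique, since it pairs the bottoms with the tops in increasing order.
\end{proof}

\begin{corollary}\label{cor:cambrian}
For all $J$ and $c$, the aligned elements of the $c$-sorting word of $\wo^{J}$ form a trim lattice quotient of $[e,\wo^{J}]$. They are in bijection with $\NN_{n}^{J}$, by a map that preserves profiles. Moreover, every reduced expression for $\wo$ has at least $\frac{1}{n+1}\binom{2n}{n}$ aligned elements, with equality exactly for the $c$-sorting words, up to commutations.
\end{corollary}
\begin{proof}
It only remains to show that a unimodal expression for $\wo$ is a sorting word up to commutations. Choose $c$ so that $s_{j-1}$ comes before $s_{j}$ exactly when wire $j$ is left-first. By the previous proof, the given expression and the $c$-sorting word order the three inversions of every triple of values in the same way. If the two orders differ, then two consecutive inversions of the first are reversed in the second. These two inversions share no value, so their letters commute. We exchange them and repeat.
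\end{proof}

\section{Generalization to Coxeter Groups}\label{sec:coxeter}

\subsection{Aligned Elements}
Let $(W,S)$ be a Coxeter system; see~\cite{BB} for background. We regard inversions as positive roots. A reduced expression $\bw$ for $w$ orders $\inv(w)$ by $\prec$ as before. A \defn{cover root} of $x$ is the inversion that is lost along an edge directly below $x$ in the weak order.

\begin{definition}[{\cite[Definition~6.12]{MW}}]\label{def:general}
An element $x\leq w$ is \defn{$\bw$-aligned} if $\alpha\in\inv(x)$ whenever $\alpha\prec\gamma\prec\beta$ are inversions of $w$ such that $\gamma$ is a cover root of $x$ and a positive linear combination of $\alpha$ and $\beta$.
\end{definition}

We allow real coefficients, as is needed for $H_{3}$, whereas \cite{MW} asks for integers. Our arguments in types $A$, $B$, $\tilde{A}$ and $\tilde{G}_{2}$ are valid for both conventions. Recall that an inversion set which contains $\alpha$ and $\beta$ contains $\gamma$, and one which contains $\gamma$ contains $\alpha$ or $\beta$. Consequently, an element with cover root $\gamma$ has exactly one of $\alpha$ and $\beta$ as an inversion.

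\subsection{Signed Permutations}
We view $B_{n}$ as the group of \defn{symmetric} permutations of the ordered set $\{-n,\ldots,-1,1,\ldots,n\}$, meaning those that commute with negation. Its weak order is a sublattice of the weak order on $\mathfrak{S}_{2n}$. The generator $s_{0}$ swaps the two middle entries, and each other generator performs two commuting swaps. In this way a reduced expression in $B_{n}$ \defn{unfolds} to a reduced expression in $\mathfrak{S}_{2n}$. An inversion $\gamma=(i,k)$ and its \defn{mirror image} $\bar{\gamma}=(-k,-i)$ are created by the same letter. They correspond to the root $e_{k}-e_{i}$, where $e_{-i}=-e_{i}$.

\begin{lemma}\label{lem:unfold}
An element of $B_{n}$ is $\bw$-aligned if and only if it is aligned for the unfolding of $\bw$.
\end{lemma}
\begin{proof}
The conditions of Definition~\ref{def:aligned} are among those of Definition~\ref{def:general}. Conversely, let $x$ be aligned for the unfolding, and let $\alpha\prec\gamma\prec\beta$ be as in Definition~\ref{def:general}. Let $v$ be the prefix of $\bw$ whose last letter creates $\gamma$. By Lemma~\ref{lem:arcs}, both $x$ and $v$ have the arcs $A(\gamma)$ and $A(\bar{\gamma})$. So the symmetric permutation $y=x_{A(\gamma)}\vee x_{A(\bar{\gamma})}$ lies below $x$ and $v$. It has the inversion $\gamma$, and it does not have the inversion $\beta$, because $v$ does not. Hence $\alpha\in\inv(y)\subseteq\inv(x)$.
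\end{proof}

Call a matching \defn{symmetric} if it is closed under mirror images. By Lemma~\ref{lem:unfold} and Proposition~\ref{prop:noncrossing}, the aligned elements of $\bw$ correspond to the symmetric noncrossing matchings. Let $\Cat_{B}(w)$ be the number of profiles of symmetric matchings.

\begin{theorem}\label{thm:typeB}
Let $w\in B_{n}$.
\begin{enumerate}[\rm(i)]
\item Every reduced expression for $w$ has at least $\Cat_{B}(w)$ aligned elements.
\item If the unfolding of $\bw$ is unimodal, then equality holds, and $\Weak(\Align(\bw))$ is a trim lattice quotient of $[e,w]$.
\item Some reduced expression for $w$ has a unimodal unfolding.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Give the orbit $\{\gamma,\bar{\gamma}\}$ created by the $t$th letter the weight $2^{t}$. Let $M$ be the lightest symmetric matching with a given profile, and suppose that $\alpha\prec\beta$ clash in $M$. The two other corners of their rectangle are not in $M$, so they differ from $\bar{\beta}$ and come from earlier letters than $\beta$. We obtain a contradiction by replacing the orbits of $\alpha$ and $\beta$ with orbits from earlier letters than $\beta$.

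If both of $\alpha$ and $\beta$ equal their own mirror images, we replace them by the two other corners. If neither does, we do the same for the two pairs $\alpha,\beta$ and $\bar{\alpha},\bar{\beta}$ at once. In both cases the result is a symmetric matching.

In the remaining case the clashing inversions are $(-a,a)$ and $(i,k)$, with $i\neq-k$. The inversions $(-a,k)$ and $(i,a)$ lie between them. At time $(i,k)$ the values $i$ and $k$ are in the same half of the permutation. At time $(-a,a)$ they are in different halves: $i$ is in the left half if $(-a,a)$ is the earlier of the two, and in the right half if it is the later. In either event, between the two times $i$ passes from the left half to the right half, or $k$ passes from the right half to the left half. A wire changes halves only by crossing its negative. So $(i,-i)$ or $(-k,k)$ is an inversion that lies between $\alpha$ and $\beta$. Accordingly, we replace $(-a,a),(i,k),(-k,-i)$ by
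\[
  (i,-i),\ (-a,k),\ (-k,a)\qquad\text{or by}\qquad(-k,k),\ (i,a),\ (-a,-i).
\]
The profile is unchanged and the weight decreases. Thus $M$ is noncrossing.

(ii) Equality follows from (i) and Proposition~\ref{prop:unique}. The congruence of Proposition~\ref{prop:quotient} restricts to the sublattice of symmetric permutations. It is invariant under the mirror symmetry, so the class of a symmetric permutation has a symmetric least element. By Lemma~\ref{lem:unfold}, the least elements of the restricted classes are exactly the $\bw$-aligned elements. Each orbit $\{\gamma,\bar{\gamma}\}$ is the descent set of exactly one of them, and the prefixes of $\bw$ lie in distinct classes. So the quotient is trim, as in the proof of Theorem~\ref{thm:lattice}.

(iii) Without using $s_{0}$, first put the positive values into the relative order that they have in $w$. By Lemma~\ref{lem:existence} we can do this with right-first wires, and the negative wires are then left-first. Every remaining inversion of $w$ has a negative bottom and a positive top. In any reduced completion to $w$, the positive wires therefore move only left and the negative wires only right.
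\end{proof}

\begin{corollary}
Let $J$ be a set of generators of $B_{n}$, and let $c$ be a Coxeter element. The aligned elements of the $c$-sorting word of $\wo^{J}$ form a trim lattice quotient of $[e,\wo^{J}]$. Their number is the number of antichains in the parabolic root poset.
\end{corollary}
\begin{proof}
Here $\wo^{J}$ is the element whose inversions are the positive roots outside the span of $J$. Its $c$-sorting word unfolds to a sorting word as in Proposition~\ref{prop:parabolic}, so Theorem~\ref{thm:typeB}(ii) applies. The antichains are the symmetric nonnesting matchings. The unique nonnesting matching with the profile of a symmetric matching is itself symmetric, so there are $\Cat_{B}(\wo^{J})$ antichains.
\end{proof}

\subsection{Affine Permutations}
Let $n\geq3$. We view the elements of $\tilde{A}_{n-1}$ as bijections $w$ of $\mathbb{Z}$ with $w(p+n)=w(p)+n$ and $\sum_{p=1}^{n}(w(p)-p)=0$~\cite[Section~8.3]{BB}. A letter swaps an adjacent pair together with all its translates by multiples of $n$. Roots correspond to pairs $(i,k)$ of incongruent integers, up to translation. Wires, free values and unimodality are defined as before.

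\begin{proposition}\label{prop:affine}
Every $w\in\tilde{A}_{n-1}$ has a unimodal reduced expression. The aligned elements of any such expression form a lattice quotient of $[e,w]$.
\end{proposition}
\begin{proof}
Since $w(p)-p$ is bounded, $w$ has left-to-right maxima. If each of them is followed by a larger value, then $w$ is eventually increasing, and by periodicity $w=e$. Otherwise $w$ has a descent whose top is a left-to-right maximum, and the induction of Lemma~\ref{lem:existence} goes through.

If an inversion $(i,k)$ of $w$ is a positive combination of two others, then either these are $(i,j)$ and $(j,k)$ for a free value $j$, or they have the form $(i,k-an)$ and $(i,k+bn)$ with $a,b>0$. In the second case $(i,k-an)$ is an inversion of every element that has the inversion $(i,k)$, so it is the earlier one and no condition arises. Thus Definition~\ref{def:general} again reduces to Definition~\ref{def:aligned}.

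The polygons of $[e,w]$ are squares and hexagons. Within a polygon, values move only inside disjoint blocks of two or three consecutive positions. A value outside a block therefore stays on one side of it. This is all that was used in the proof of Proposition~\ref{prop:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Combine Theorem~\ref{thm:typeB} with Proposition~\ref{prop:affine}. In $\tilde{A}_{1}$ the interval $[e,w]$ is a chain and all its elements are aligned.
\end{proof}

\subsection{The Longest Element}
Part of the lower bound holds in all finite types. We use canonical join representations. For each cover root $\gamma$ of $x$ there is a least element $j(x,\gamma)\leq x$ with inversion $\gamma$. Its only cover root is $\gamma$, and these elements form the canonical join representation of $x$~\cite[Theorem~8.1]{RS}. Any subset of a canonical join representation is the canonical join representation of its own join~\cite[Proposition~2.2]{Arcs}.

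\begin{proposition}\label{prop:corank}
Let $W$ be finite of rank $r\geq2$, with $N$ positive roots. Every reduced expression for $\wo$ has at least $N$ aligned elements with one cover root, and at least $N$ aligned elements with $r-1$ cover roots.
\end{proposition}
\begin{proof}
By the observation after Definition~\ref{def:general}, the alignment condition at a cover root $\gamma$ holds for $x$ if and only if it holds for $j(x,\gamma)$. Let $u_{0},\ldots,u_{N}$ be the prefixes of the expression, and let $\gamma_{t}$ be the inversion created by the $t$th letter. The $N$ elements $j(u_{t},\gamma_{t})$ are aligned, which proves the first claim.

Each coset $F=u_{t}W_{S\setminus\{s\}}$ corresponds to a ray of the Coxeter arrangement. Let $\Phi_{F}$ be the set of roots that vanish on this ray. A positive root outside $\Phi_{F}$ is an inversion of all elements of $F$ or of none. Every letter changes exactly one of the $r$ cosets of the current prefix. A coset is an interval, so it is never entered twice. Hence we meet $N$ cosets that do not contain $e$.

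The sets $\Phi_{F}$ of these cosets are distinct. Otherwise two of the rays would be opposite, and every positive root outside $\Phi_{F}$ would be an inversion on exactly one of the two cosets. The earlier coset would then have no inversions outside $\Phi_{F}$, and so it would contain $e$.

The greatest element $x$ of $F$ has $r-1$ cover roots in $\Phi_{F}$, and they span it. Let $\gamma$ be one of them, and let $\alpha\prec\gamma\prec\beta$ be as in Definition~\ref{def:general}. If $\alpha$ or $\beta$ were in $\Phi_{F}$, then both would be, and both would be inversions of $x$. This is impossible. So $x$ and $u_{t}$ have the same inversion among $\alpha$ and $\beta$, and it is $\alpha$ because $u_{t}$ is a prefix. The join of the corresponding $r-1$ elements $j(x,\gamma)$ is thus aligned. Its cover roots span $\Phi_{F}$, so different cosets give different elements.
\end{proof}

\begin{corollary}
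If $W$ is of type $A_{n}$, $B_{n}$, $H_{3}$ or $I_{2}(m)$, then the least number of aligned elements of a reduced expression for $\wo$ is the Coxeter--Catalan number $\Cat(W)$.
\end{corollary}
\begin{proof}
The value $\Cat(W)$ is attained by the sorting words, see~\cite{Clusters} and \cite[Section~6.5]{MW}. Types $A$ and $B$ have been treated above, and in type $I_{2}(m)$ both expressions are sorting words. In type $H_{3}$, Proposition~\ref{prop:corank} gives, together with $e$ and $\wo$, at least $1+15+15+1=32=\Cat(H_{3})$ aligned elements.
\end{proof}

\subsection{A Counterexample in Rank Three}
We let $\tilde{G}_{2}$ act on the plane with coordinates $(a,b)$. Its mirrors are the lines $f=m$, where $m\in\mathbb{Z}$ and $f$ is one of the forms
\begin{equation}\label{eq:forms}
  a,\quad b,\quad a+b,\quad a+2b,\quad a+3b,\quad 2a+3b.
\end{equation}
The generators $s_{1},s_{2},s_{0}$ are the reflections in the walls $a=0$, $b=0$ and $2a+3b=1$ of the fundamental alcove. We identify group elements with alcoves. The inversions of an alcove in the positive quadrant are the mirrors $f=m$ with $1\leq m\leq\lfloor f\rfloor$, and the corresponding roots are the affine functions $m-f$. We record such an alcove by the integer parts of the six forms \eqref{eq:forms}. The weak order is then the componentwise order.

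Let $\varepsilon=1/100$. Walk in straight lines from $(\varepsilon,\varepsilon)$ to $(\varepsilon,1+\varepsilon)$, and from there to $(4+\varepsilon,1+\varepsilon)$. This walk meets no vertex and crosses no mirror twice. It therefore defines a reduced expression, namely
\[
  \bw=s_{0}s_{1}s_{2}s_{1}s_{0}\,s_{2}s_{1}s_{2}s_{1}s_{2}\,(s_{0}s_{1}s_{2}s_{1}s_{2}s_{1})^{4},
\]
for the alcove $w=(4,1,5,6,7,11)$. The order $\prec$ is the order in which the walk crosses the mirrors.

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
Consider the following four alcoves below $w$:
\begin{align*}
  x_{1}&=(3,0,3,3,3,6), & y_{1}&=(4,0,4,4,4,8),\\
  x_{2}&=(1,0,2,3,4,6), & y_{2}&=(3,1,4,5,6,9).
\end{align*}
Both $x_{1}$ and $x_{2}$ lie below both $y_{1}$ and $y_{2}$. We show that all four are aligned, and that no aligned element lies between the two pairs.

The alcoves $x_{1},y_{1},y_{2}$ are the translates of the fundamental alcove by $(3,0)$, $(4,0)$ and $(3,1)$. Their cover roots are mirrors of the form $a=m$ or $b=m$. Such a root can be a positive combination of two inversions of $w$ only if these are parallel to it. The earlier one then has smaller $m$, and it is an inversion of the alcove. So these three alcoves are aligned.

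The alcove $x_{2}$ is the triangle with vertices $(2,\tfrac23)$, $(2,1)$ and $(\tfrac32,1)$. Its only cover root $\gamma$ is the mirror $2a+3b=6$. The walk crosses $\gamma$ at $P=(\tfrac32-\tfrac32\varepsilon,1+\varepsilon)$, and $Q=(\tfrac74,\tfrac56)$ is interior to the wall of $x_{2}$ in $\gamma$. The only other mirror that meets the segment $PQ$ is $b=1$. It does so at $(\tfrac32,1)$, a point on no third mirror.

Now let $\alpha\prec\gamma\prec\beta$ be as in Definition~\ref{def:general}. These three mirrors are parallel or concurrent, so $\alpha$ is not $b=1$. Hence $P$ and $Q$ lie on the same side of $\alpha$. Since $\alpha\prec\gamma$, this is the far side, and $\alpha\in\inv(x_{2})$. Thus $x_{2}$ is aligned.

Finally, suppose that $x_{1},x_{2}\leq z\leq y_{1},y_{2}$. Then $x_{1}<z\leq(3,0,4,4,4,8)$ componentwise. The last edge of a saturated chain from $x_{1}$ to $z$ gives a cover root $\gamma$ of $z$ that is not an inversion of $x_{1}$. The five possibilities are listed below. In each row we have $\alpha\prec\gamma\prec\beta$, and the last column is an identity between the corresponding roots.
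\[
\begin{array}{l|l|l|l}
\alpha & \gamma & \beta & \\ \hline
b=1 & a+b=4 & a=3 & \gamma=\alpha+\beta\\
b=1 & a+2b=4 & a=2 & \gamma=2\alpha+\beta\\
b=1 & a+3b=4 & a=1 & \gamma=3\alpha+\beta\\
b=1 & 2a+3b=7 & a=2 & \gamma=3\alpha+2\beta\\
a+3b=5 & 2a+3b=8 & a=3 & \gamma=\alpha+\beta
\end{array}
\]
In no row is $\alpha$ an inversion of $z$. So $z$ is not aligned, and $x_{1}$ and $x_{2}$ have no join in $\Weak(\Align(\bw))$.
\end{proof}

\subsection{Catalan Numbers of Arbitrary Elements}
Theorems~\ref{thm:minimum} and~\ref{thm:typeB} suggest a definition for any element of any Coxeter group: let its Catalan number be the least number of aligned elements of a reduced expression. This does not depend on the choice of a Coxeter element.

From this point of view, the anomaly found in type $D_{4}$ in~\cite[Section~6.5]{MW} has a simple reading. Two sorting words of the same element $\wo^{J}$ have $21$ and $22$ aligned elements, while there are $22$ nonnesting partitions. So in type $D_{4}$ a sorting word need not be a minimizer, and the nonnesting partitions need not give the minimum. We close with the question that our results answer in type $A$.

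\begin{question}\label{q:minimizers}
Let $w$ be an element of a Coxeter group, and let $\bw$ be a reduced expression for $w$ with the fewest aligned elements. Is $\Weak(\Align(\bw))$ always a lattice quotient of $[e,w]$?
\end{question}

\end{document}
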